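# Convergence of the Lee–Seung multiplicative updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the original Lee–Seung updates for nonnegative matrix factorization converge to a Karush–Kuhn–Tucker (KKT) point from every positive initialization. For the Kullback–Leibler loss the factors themselves converge. For the Frobenius loss they converge up to the scaling symmetry of the factorization, and rescaling is unnecessary unless an entire rank-one term tends to zero. We use no thresholding or regularization, and we assume no boundedness or nondegeneracy. The result comes with polynomial rates. It extends to all β-divergences with β ≥ 0 and to all acyclic tensor models, including CP, Tucker and tensor train. For Frobenius CP decomposition, we show that the unscaled factors can diverge on an open set of initializations.

## 1. Introduction

Let $X\ge0$ be a matrix. To approximate it by $WH$ with $W,H\ge0$, Lee and Seung [12] alternate the updates

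$$H\leftarrow H\odot\frac{W^\top X}{W^\top WH},\qquad W\leftarrow W\odot\frac{XH^\top}{WHH^\top}\tag{F}$$

for the loss $f=\frac12\|X-WH\|_F^2$. For the generalized Kullback–Leibler divergence $f=D(X\|WH)$ they alternate

$$H\leftarrow H\odot\frac{W^\top (X/(WH))}{W^\top\mathbf 1},\qquad W\leftarrow W\odot\frac{(X/(WH))H^\top}{\mathbf 1H^\top}.\tag{KL}$$

Here $\odot$ and the quotients are entrywise, and $\mathbf 1$ is the all-ones matrix. We assume that $X$ has no zero row or column, since otherwise the formulas produce $0/0$.

Lee and Seung proved that the loss is nonincreasing. Gonzalez and Zhang [9] and Lin [14] pointed out that this does not give convergence to a stationary point. The updates have non-stationary fixed points on the boundary, their denominators may tend to zero, and the sublevel sets are unbounded. Févotte and Idier [6] raise the convergence question for β-divergences, and Lyu and Li [15, §6.1] record it as open for (F).

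### Previous results

**Modified algorithms.** Stationarity of limit points is known after changing the algorithm or the problem.

- Lin [14] changes the step sizes.
- Gillis and Glineur [8] and Takahashi and Hibi [17] impose a positive lower bound on all entries. Hood and Schein [10] do so for general tensor models.
- Zhao and Tan [18] treat regularized objectives.
- Lyu and Li [15] add thresholding and a proximal term. They obtain complexity $\widetilde O(\varepsilon^{-2})$ when the iterates lie in a compact set.
- Leplat [13] proves iterate convergence of a jointly majorized variant under additional regularity assumptions.

**The original updates.** Badeau, Bertin and Vincent [2] study local stability. Convergence results exist for the convex problem in which only one factor is updated; see [5, 6].

**A simultaneous variant.** Finesso and Spreij [7] study the EM version of (KL), which computes both factors from the same old iterate. They lift it to three-index arrays and give an exact formula for the decrease. They also state convergence results, including the KKT property of limits with no zero column. Their formula makes the *squared* Hellinger increments summable, which alone does not imply convergence. We borrow their lifting but do not use their convergence statement. Remark 8 proves summability of the increments themselves for their variant.

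**Bregman methods.** Chen and So [3] and Chen, Fan and So [4] recently proved convergence of Bregman proximal methods to stationary points on the boundary. Their framework requires bounded iterates and a fixed separable kernel. The Lee–Seung metric couples the factors and can degenerate, and boundedness is not given.

### The result for matrices

Write $WH=\sum_{j=1}^r w_jh_j$, where $w_j$ is a column of $W$ and $h_j$ a row of $H$. The updates commute with the rescalings $(w_j,h_j)\mapsto(cw_j,h_j/c)$. The *balanced* representative is the one with $\|w_j\|=\|h_j\|$ for all $j$.

**Theorem 1.** *Let $X\ge0$ have no zero row or column, let $r\ge1$, and run (F) or (KL) from any $W^0,H^0>0$.*

1. *Every rank-one term $w_j^nh_j^n$ converges. If its limit is nonzero, then $w_j^n$ and $h_j^n$ converge.*
2. *Define $(W^*,H^*)$ by these limits, with $w_j^*=0$ and $h_j^*=0$ for terms that tend to zero. Then $(W^*,H^*)$ is a KKT point of $f$ on $\{W,H\ge0\}$.*
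3. *For (KL), $(W^n,H^n)\to(W^*,H^*)$ always. For (F), the balanced iterates always converge to a KKT point, and $(W^n,H^n)\to(W^*,H^*)$ if no term tends to zero.*
4. *For some $\delta>0$, these sequences converge at rate $O(n^{-\delta})$, and $f(W^n,H^n)-f(W^*,H^*)=O(n^{-1-\delta})$.*

No term can tend to zero if the loss ever falls below the optimal loss for $r-1$ terms. When a term of (F) does tend to zero, we do not determine whether its two unscaled vectors converge separately. For tensors they need not (Theorem 3).

"KKT point" cannot be replaced by "local minimizer". For $X=I_2$, the pair $W=H=\frac12\mathbf 1_{2\times2}$ is a fixed point and a saddle.

The main new ingredient is Proposition 4. It identifies scale-invariant coordinates in which the decrease of the loss controls both the step and the stationarity residual, however large or small the multipliers are. We combine it with a Łojasiewicz argument in the tradition of [1]. That argument uses a power substitution at the boundary, an idea also used in [4].

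## 2. The general theorem

### Models

Let $V$ be a finite set of index variables, each with a finite range. A *configuration* $\omega$ assigns a value to every variable. Some variables are visible, and their joint value $i=i(\omega)$ indexes the data array $X$.

Let $S_1,\dots,S_d$ cover $V$, with $d\ge2$. Factor $k$ is a nonnegative array $\theta_k$ indexed by the values of the variables in $S_k$. A *parameter* $p=(k,x)$ is one entry $\theta_p=\theta_k(x)$. We write $p\in\omega$ if $\omega_{S_k}=x$, so each configuration contains exactly one parameter of each factor. Put

$$Z_\omega=\prod_{p\in\omega}\theta_p,\qquad Y_i=\sum_{\omega:\,i(\omega)=i}Z_\omega .$$

The model is *acyclic* if there is a tree on $\{1,\dots,d\}$ in which, for every variable, the factors containing that variable form a connected set. Fix such a tree, and put $S_e=S_k\cap S_l$ for an edge $e=\{k,l\}$.

The CP model has $S_k=\{i_k,j\}$, with one hidden variable $j$, and every $S_e$ equals $\{j\}$. Matrix factorization is the case $d=2$. The Tucker model is acyclic on a star. Tensor trains and matrix products $W_1\cdots W_d$ are acyclic on a path.

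### Loss and updates

For $\beta\ge0$ let

$$f(\theta)=\sum_i d_\beta(X_i|Y_i),\qquad d_\beta(x|y)=\int_x^y(z-x)z^{\beta-2}\,dz .$$

The values $\beta=2,1,0$ give the Frobenius, Kullback–Leibler and Itakura–Saito losses. For $\theta>0$ and $i=i(\omega)$, define

$$a_\omega=Z_\omega X_iY_i^{\beta-2},\qquad b_\omega=Z_\omega Y_i^{\beta-1},\qquad A_p=\sum_{\omega\ni p}a_\omega,\qquad B_p=\sum_{\omega\ni p}b_\omega .$$

Then

$$\theta_p\,\partial_pf=B_p-A_p.\tag{1}$$

One *step* selects a factor and updates all its parameters by

$$\theta_p\leftarrow\rho_p\theta_p,\qquad \rho_p=(A_p/B_p)^\gamma .\tag{2}$$

We take $\gamma=1$ for $1\le\beta\le2$ and $\gamma=1/(\beta-1)$ for $\beta>2$. For $\beta<1$ we allow any fixed $\gamma\in(0,1]$. This includes (F), (KL), and the majorization–minimization updates of [6] for all $\beta\ge0$. It also includes the customary choice $\gamma=1$ for $0\le\beta<1$.

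Our standing assumptions are:

- The model is acyclic and $\theta^0>0$.
- $X\ge0$, and $X>0$ if $\beta<1$.
- Every parameter belongs to some $\omega$ with $X_{i(\omega)}>0$. For CP this says that $X$ has no zero slice.
- For some $L$, every factor is updated in any $L$ consecutive steps.

All iterates $\theta^t$ are then positive. We call $\theta\ge0$ a *KKT point* if $f(\theta)$ and all partial derivatives at $\theta$ exist and are finite, with $\partial_pf(\theta)\ge0$ and $\theta_p\partial_pf(\theta)=0$ for all $p$. Derivatives at zero entries are one-sided.

Suppose $Z^t\to Z^*$. A value $y$ of the variables $S_e$ *survives* if $Z^*_\omega>0$ for some $\omega$ with $\omega_{S_e}=y$. A parameter $(k,x)$ is *live* if $x_{S_e}$ survives for every edge $e$ at $k$. In CP, the live parameters are all entries of the vectors whose rank-one term has a nonzero limit.

**Theorem 2.** *Under the standing assumptions:*

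1. *$Z^t$ converges to a limit $Z^*$, and $\theta_p^t$ converges for every live $p$.*
2. *Put $\theta_p^*=\lim\theta_p^t$ for live $p$, and $\theta^*_p=0$ otherwise. Then $Z(\theta^*)=Z^*$, and $\theta^*$ is a KKT point.*
3. *For some $\delta>0$, the sequences in part 1 converge at rate $O(t^{-\delta})$, and $f(\theta^t)-f(\theta^*)=O(t^{-1-\delta})$.*
4. *If $\beta\ge1$, then, with a constant depending only on $\beta$,*
$$\sum_{n\ge0}\sum_p\Big(\sqrt{A_p(\theta^{nL})}-\sqrt{B_p(\theta^{nL})}\Big)^2\le C_\beta\,dL\,f(\theta^0).$$

The exponent and constants in part 3 depend on the instance and the initialization. Part 4 is nonasymptotic and independent of the array sizes. By (1), however, it measures only complementary slackness.

**Theorem 3.** *Consider the CP model with cyclic updates.*

1. *If $\beta=1$, then $\theta^t\to\theta^*$ at a polynomial rate, with no rescaling.*
2. *If $\beta=2$ and $d$ is large, there are a $2\times\dots\times2$ tensor $X$ and a nonempty open set of positive two-term initializations for which some parameter grows geometrically. For these initializations, $\theta^*$ is not a local minimizer.*

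## 3. The one-step inequality

Put

$$v=\big((\sqrt{a_\omega})_\omega,\ (\sqrt{b_\omega})_\omega\big),\qquad E_p=\sqrt{A_p}-\sqrt{B_p}.$$

These depend on $\theta$ only through $Z$. Norms are Euclidean unless stated otherwise.

**Proposition 4.** *If step $t$ updates factor $k$, then*

$$\|v^{t+1}-v^t\|^2+\sum_{p\text{ in factor }k}(E_p^t)^2\le C\big(f(\theta^t)-f(\theta^{t+1})\big).$$

*The constant is independent of $t$. For $\beta\ge1$ it depends only on $\beta$.*

The usual majorization argument discards the Jensen gaps. We keep them, because they control the change in $v$. Let

$$\ell_c(x)=\int_1^x y^{c-1}dy .$$

This function is concave in $x$ for $c\le1$, convex in $x$ for $c\ge1$, and nondecreasing in $c$.

**Lemma 5.** *Let $c\in\mathbb R$ and $q\in\{c,1\}$. Let $\rho$ be a positive random variable with finitely many values and mean $m$. Then*

$$\mathbb E\Big(\sqrt{\rho\,m^{c-1}}-\rho^{q/2}\Big)^2\le C_c\,\big|\ell_c(m)-\mathbb E\,\ell_q(\rho)\big| .$$

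*Proof.* Both sides vanish if $c=1$. For $c\ne1$, the function $\phi(x)=\ell_c(x)-(x-1)$ has constant sign. It vanishes only at $x=1$, and there to exactly second order. We claim that

$$(x^{1/2}-x^{c/2})^2\le C_c|\phi(x)|\qquad(x>0).\tag{3}$$

The quotient of the two sides extends continuously to $x=1$. As $x\to\infty$, both sides have order $\max(x,x^c)$. As $x\to0$, both have order $x^c$ if $c<0$. If $c\ge0$, the left side stays bounded and $|\phi|$ stays bounded away from zero. This proves (3).

If $q=1$, the left side of the lemma equals $(m^{c/2}-m^{1/2})^2$ and the right side equals $C_c|\phi(m)|$. So (3) applies.

If $q=c$, put $x=\rho/m$, so that $\mathbb Ex=1$. The left side equals $m^c\,\mathbb E(x^{1/2}-x^{c/2})^2$, while $\mathbb E\ell_c(\rho)-\ell_c(m)=m^c\,\mathbb E\phi(x)$. Apply (3) and use the constant sign of $\phi$. ∎

*Proof of Proposition 4.* Primes denote quantities after the step, and $\Delta=f(\theta)-f(\theta')$. Let $\rho_\omega$ be the multiplier of the updated parameter in $\omega$, so that $Z'_\omega=\rho_\omega Z_\omega$. Let $\mathbb E_i$ denote the average over $\{\omega:i(\omega)=i\}$ with weights $Z_\omega/Y_i$. Put $m_i=\mathbb E_i\rho=Y_i'/Y_i$.

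For any function $\varphi$,

$$\sum_iX_iY_i^{\beta-1}\mathbb E_i\varphi(\rho)=\sum_pA_p\varphi(\rho_p),\qquad \sum_iY_i^\beta\,\mathbb E_i\varphi(\rho)=\sum_pB_p\varphi(\rho_p).\tag{4}$$

In this proof, $p$ ranges over the updated factor.

**Step 1: an exact formula for the decrease.** Put $s=\max(\beta,1)$ and $\sigma=\min(\beta-1,1)$. Integrating the derivative of $d_\beta(X_i|\cdot)$ gives

$$\Delta=\sum_i\big[X_iY_i^{\beta-1}\ell_{\beta-1}(m_i)-Y_i^\beta\ell_\beta(m_i)\big].$$

By (4),

$$\Delta=\sum_pD_p+\sum_iX_iY_i^{\beta-1}J_i+\sum_iY_i^\beta K_i,\tag{5}$$

where

$$D_p=A_p\ell_\sigma(\rho_p)-B_p\ell_s(\rho_p),\qquad J_i=\ell_{\beta-1}(m_i)-\mathbb E_i\ell_\sigma(\rho),\qquad K_i=\mathbb E_i\ell_s(\rho)-\ell_\beta(m_i).$$

Jensen's inequality gives $J_i\ge0$ for $\beta\le2$ and $K_i\ge0$ for $\beta\ge1$. In the other cases, nonnegativity follows by comparing $\ell_c$ with its tangent at $1$.

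**Step 2: the multipliers.** Define

$$N_p=E_p^2+A_p(\rho_p^{\sigma/2}-1)^2+B_p(\rho_p^{s/2}-1)^2 .$$

We show that

$$D_p\ge0,\qquad \sum_pN_p\le C\Delta.\tag{6}$$

*Case $\beta\ge1$.* Here $0\le\sigma<s$ and $A_p=B_p\rho_p^{s-\sigma}$. The number $\rho_p^{(s-\sigma)/2}$ lies between $1$ and $\rho_p^{s/2}$. Hence $N_p\le3B_p(\rho_p^{s/2}-1)^2$. Also $D_p=B_p\psi(\rho_p)$, where

$$\psi(x)=\int_1^xy^{\sigma-1}(x^{s-\sigma}-y^{s-\sigma})\,dy .$$

This function is positive for $x\ne1$. It satisfies

$$\psi(1)=\psi'(1)=0,\qquad \psi''(1)=s-\sigma,\qquad \psi(0+)=1/s,\qquad \liminf_{x\to\infty}x^{-s}\psi(x)>0 .$$

Thus $(x^{s/2}-1)^2\le C_\beta\psi(x)$ for all $x>0$, and (6) follows from (5).

*Case $\beta<1$.* Here $s=1$ and $-1\le\sigma<0$. The function $x\mapsto A_p\ell_\sigma(x)-B_p(x-1)$ is concave and vanishes at $1$. It is nonnegative at $x=A_p/B_p$, because $\ell_\sigma(x)\ge1-1/x$. Since $\rho_p$ lies between these two points, $D_p\ge0$.

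By (5) the loss is nonincreasing at every step. Since $X_i>0$, the function $d_\beta(X_i|y)$ tends to infinity as $y\to0$ and as $y\to\infty$. So all $Y_i^t$ lie in a fixed compact subset of $(0,\infty)$. The same is true of $\rho_p$ and $m_i$, since $A_p/B_p$ is a weighted mean of the ratios $X_i/Y_i$.

Strong concavity on compact intervals now gives $J_i\ge c\,\mathbb E_i(\rho-m_i)^2$ and $K_i\ge c(m_i-1)^2$ for some $c>0$. By (4) and (5), $\sum_pB_p(\rho_p-1)^2\le C\Delta$. Finally, $N_p\le CB_p(\rho_p-1)^2$ because $A_p=B_p\rho_p^{1/\gamma}$. This proves (6).

**Step 3: the change in $v$.** We have $a'_\omega=a_\omega\rho_\omega m_i^{\beta-2}$ and $b'_\omega=b_\omega\rho_\omega m_i^{\beta-1}$. Lemma 5 with $(c,q)=(\beta-1,\sigma)$, together with (4), gives

$$\begin{aligned}\|\sqrt{a'}-\sqrt a\|^2&=\sum_iX_iY_i^{\beta-1}\mathbb E_i\Big(\sqrt{\rho\,m_i^{\beta-2}}-1\Big)^2\\&\le C_\beta\sum_iX_iY_i^{\beta-1}J_i+2\sum_pA_p(\rho_p^{\sigma/2}-1)^2 .\end{aligned}$$

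With $(c,q)=(\beta,s)$ it gives

$$\|\sqrt{b'}-\sqrt b\|^2\le C_\beta\sum_iY_i^\beta K_i+2\sum_pB_p(\rho_p^{s/2}-1)^2 .$$

Now apply (5) and (6). ∎

## 4. Finite length

Write $f^t=f(\theta^t)$. This sequence decreases to a limit $f^\infty\ge0$.

### All residuals at one time

Let $E_{(k)}$ be the vector of the $E_p$ in factor $k$. For these $p$, the sets $\{\omega:\omega\ni p\}$ partition the configurations. The numbers $\sqrt{A_p}$ and $\sqrt{B_p}$ are the norms of $\sqrt a$ and $\sqrt b$ restricted to these sets. So the triangle inequality gives

$$\|E_{(k)}^t-E_{(k)}^u\|\le\sqrt2\,\|v^t-v^u\| .$$

Choose $u\in[t,t+L-1]$ at which factor $k$ is updated. Proposition 4 then bounds $\|E^t_{(k)}\|$ by $C\sum_{j=t}^{t+L-1}(f^j-f^{j+1})^{1/2}$. By Cauchy–Schwarz and summation over $k$,

$$\sum_{\text{all }p}(E_p^t)^2\le C\,dL\,(f^t-f^{t+L}).\tag{7}$$

Summing over $t=nL$ proves part 4 of Theorem 2. From now on, constants may depend on the instance and on $\theta^0$.

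### Bounds along the iteration

Since $f^t\le f^0$, the arrays $Y^t$ and $Z^t$ are bounded. If $\beta\le1$, there is also $y_0>0$ such that $Y_i^t>y_0$ whenever $X_i>0$.

Put $\kappa=\beta-1$ if $1<\beta<2$, and $\kappa=1$ otherwise. Then along the iteration

$$a_\omega+b_\omega\le CZ_\omega^\kappa .\tag{8}$$

For $1<\beta<2$ this uses $Y_i^{\beta-2}\le Z_\omega^{\beta-2}$. The other cases follow directly from the bounds on $Y$.

**Lemma 6.** *There is a bounded sequence $\hat\theta^t>0$ with $Z(\hat\theta^t)=Z^t$.*

*Proof.* Root the tree and process the non-root factors from the leaves upward. Let $e$ join $k$ to its parent. For each value $y$ of $S_e$, divide the entries $\theta_k(x)$ with $x_{S_e}=y$ by their maximum. Multiply the parent's entries with the same value $y$ by that maximum. This preserves $Z$.

At the end, every non-root factor is at most $1$, and it attains $1$ for each value $y$ on its parent edge. By acyclicity, any index of the root factor extends, down the tree, to a configuration whose non-root parameters all equal $1$. Each root entry therefore equals some $Z_\omega^t$, and is bounded. ∎

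### The gradient inequality

We use the following form of the Łojasiewicz inequality.

> Let $U$ be a bounded open set. Let $F:U\to(0,\infty)$ be $C^1$ and definable in the real field with restricted analytic functions and real powers. Then there are $c,\eta>0$ and $\alpha\in(\frac12,1)$ such that $\|\nabla F\|\ge cF^\alpha$ wherever $F<\eta$.

This follows from two published results. By Miller [16], this structure is o-minimal, and every nonzero definable germ in one variable is asymptotic to a multiple of a power. Kurdyka [11, Theorem 1] gives a positive, strictly increasing, definable $C^1$ function $\Psi$ with $\Psi'(F)\|\nabla F\|\ge c$ for small $F$. Thus $\Psi'(x)\sim c'x^{-\alpha}$ at zero, and integrability of $\Psi'$ forces $\alpha<1$. We may then increase $\alpha$. For $\beta\in\{0,1,2\}$, the classical inequality for analytic functions and compactness suffice below.

**Proposition 7.** *For some $\delta>0$,*

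$$f^t-f^\infty=O(t^{-1-2\delta}),\qquad \sum_{u\ge t}\|v^{u+1}-v^u\|=O(t^{-\delta}).$$

*Proof.* Put $\xi^t=(\hat\theta^t)^{\kappa/2}$ and $F(\xi)=f(\xi^{2/\kappa})-f^\infty$, with entrywise powers. Take a bounded open box with lower corner $0$ that contains all $\xi^t$. Let $U$ be its subset where $F>0$ and where, if $\beta\le1$, we have $Y_i>y_0$ for all $i$ with $X_i>0$.

On $U$, the function $F$ is smooth and definable: it involves only polynomials, real powers, and logarithms on a compact subinterval of $(0,\infty)$. Also $\xi^t\in U$ whenever $f^t>f^\infty$.

By Lemma 6, $Z_\omega^t\le C\hat\theta_p^t$ for $\omega\ni p$. So (8) gives $A_p^t+B_p^t\le C(\xi_p^t)^2$. By (1),

$$|\partial_pF(\xi^t)|=\frac2\kappa\,|E_p^t|\,\frac{\sqrt{A_p^t}+\sqrt{B_p^t}}{\xi_p^t}\le C|E_p^t| .$$

Let $g_n=f^{nL}-f^\infty$. The gradient inequality and (7) give $g_n-g_{n+1}\ge c\,g_n^{2\alpha}$ for large $n$. Unless $g_n$ is eventually zero, convexity yields

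$$g_{n+1}^{1-2\alpha}-g_n^{1-2\alpha}\ge(2\alpha-1)g_n^{-2\alpha}(g_n-g_{n+1})\ge c(2\alpha-1).$$

In either case $g_n=O(n^{-1/(2\alpha-1)})$. This is the first claim, with $1+2\delta=1/(2\alpha-1)$.

Proposition 4 and Cauchy–Schwarz now give

$$\sum_{u=t}^{2t-1}\|v^{u+1}-v^u\|\le C\sqrt{t\,(f^t-f^\infty)}=O(t^{-\delta}).$$

Summing over $t,2t,4t,\dots$ proves the second claim. ∎

**Remark 8.** For the simultaneous iteration of [7], their formula for the decrease reads $f^t-f^{t+1}=D(a^t\|a^{t+1})+D(b^{t+1}\|b^t)$. This is at least $\|v^{t+1}-v^t\|^2$. Moreover $B_p^{t+1}=A_p^t$ for every $p$, so (7) holds with $L=1$. Proposition 7 therefore holds for that iteration too, with the same proof.

## 5. Proof of Theorem 2

We decrease $\delta$ when necessary.

### Step 1: the products $Z_\omega$ converge

By Proposition 7, $v^t\to v^*$. If $\beta>0$, then $Y_i^\beta=\sum_{i(\omega)=i}b_\omega$. If $\beta=0$, then $X_i/Y_i=\sum_{i(\omega)=i}a_\omega$, and $Y_i$ is bounded. In both cases $Y^t$ converges to some $Y^*$.

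If $Y_i^*>0$, then $Z_\omega=b_\omega Y_i^{1-\beta}$ is a smooth function of $v$ near $v^*$. Hence

$$\sum_{u\ge t}|Z_\omega^{u+1}-Z_\omega^u|=O(t^{-\delta}).\tag{9}$$

If $Y_i^*=0$, then $\beta\ge1$ and $Z_\omega^t\le Y_i^t\le\|v^t-v^*\|^{2/\beta}$. Thus $Z^t\to Z^*$ at a polynomial rate.

### Step 2: live parameters converge

Call $p$ *active* if $p\in\omega$ for some $\omega$ with $Z^*_\omega>0$. For such $\omega$, (9) also holds for $\log Z_\omega$. Each step updates only one parameter of $\omega$, so

$$|\log\theta_p^{t+1}-\log\theta_p^t|\le|\log Z_\omega^{t+1}-\log Z_\omega^t| .$$

Every active parameter therefore has a finite positive limit, reached at rate $O(t^{-\delta})$.

Now let $p=(k,x)$ be live. Deleting $k$ from the tree leaves one branch for each edge $e$ at $k$. Let $V_e$ be the set of variables occurring in that branch. By acyclicity, any variable of $V_e$ that also occurs outside the branch belongs to $S_e$.

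For each such $e$, choose $\omega^e$ with $Z^*_{\omega^e}>0$ and $\omega^e_{S_e}=x_{S_e}$. There is then a configuration $\bar\omega$ equal to $x$ on $S_k$ and to $\omega^e$ on each $V_e$. All its parameters other than $p$ are active. Hence

$$\theta_p^t=Z_{\bar\omega}^t\Big/\prod_{q\in\bar\omega,\ q\ne p}\theta_q^t$$

converges at rate $O(t^{-\delta})$.

If all parameters of $\omega$ are live, then $Z_\omega(\theta^*)=Z_\omega^*$ by passing to the limit. If one is not live, both sides are zero. So $Z(\theta^*)=Z^*$ and $f(\theta^*)=f^\infty$. With Proposition 7, this proves parts 1 and 3.

### Step 3: the coefficients of a live parameter converge

Fix a live $p=(k,x)$. For $\omega\ni p$ put $c_\omega(\theta)=\prod_{q\in\omega,\ q\ne p}\theta_q$. We claim that

$$c_\omega(\theta^t)\to c_\omega^*:=c_\omega(\theta^*).\tag{10}$$

It suffices to treat the part of the product coming from one branch $e$. If all its parameters are live, use Step 2.

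Otherwise, let $\omega'$ agree with $\omega$ on $V_e$ and with $\omega^e$ elsewhere. It contains a parameter that is not live, so $Z_{\omega'}^t\to0$. Since $\omega$ and $\omega^e$ agree on $S_e$, the parameters of $\omega'$ outside the branch are those of $\omega^e$. They are active. The product over the branch therefore tends to zero, which is its value at $\theta^*$. This proves (10).

### Step 4: the KKT conditions

Suppose first that $p=(k,x)$ is not live. Then $x_{S_e}$ fails to survive for some edge $e=\{k,l\}$. In every $\omega\ni p$, the parameter of factor $l$ is then not live, so it is zero in $\theta^*$. Changing $\theta_p^*$ alone does not change $Y$. Thus $\partial_pf(\theta^*)=0$.

Now let $p$ be live. With $i=i(\omega)$, put

$$\bar A=\sum_{\omega\ni p:\ c_\omega^*X_i>0}c_\omega^*X_i(Y_i^*)^{\beta-2}\in[0,\infty],\qquad \bar B=\sum_{\omega\ni p}c_\omega^*(Y_i^*)^{\beta-1}<\infty .$$

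Here $0^0=1$, and negative powers of zero are $+\infty$. Differentiation in the single variable $\theta_p$ gives $\partial_pf(\theta^*)=\bar B-\bar A$, where a priori the value $-\infty$ is possible. By (10),

$$B_p^t/\theta_p^t\to\bar B,\qquad \liminf_{t\to\infty}A_p^t/\theta_p^t\ge\bar A .$$

We now use the standard argument for convergent multiplicative iterations (compare [7, §6]). If $\bar A>\bar B$, then every sufficiently late update multiplies $\theta_p$ by at least a fixed number greater than $1$. Since $\theta_p^t>0$, this forces $\theta_p^t\to\infty$, contrary to Step 2. So $\bar A\le\bar B$, and $\partial_pf(\theta^*)$ is finite and nonnegative.

Finally, suppose $\theta_p^*>0$. If $c_\omega^*=0$, then $Z_\omega^t\to0$, and so $a_\omega^t\to0$ by (8). If $c_\omega^*>0$, then $Y_i^*>0$. It follows that $A_p^t\to\theta_p^*\bar A$. Also $B_p^t\to\theta_p^*\bar B$. Since $E_p^t\to0$ by (7), we get $\bar A=\bar B$. This proves part 2. ∎

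## 6. Vanishing terms for the Kullback–Leibler loss

*Proof of Theorem 3(1).* By Theorem 2, it suffices to consider a rank-one term $u_1^t\otimes\dots\otimes u_d^t$ that tends to zero, and to show that each $u_k^t$ tends to zero polynomially fast.

Let $M_t=\prod_k\|u_k^t\|_1=O(t^{-\delta})$ be the mass of the term, and let $\pi^t$ be the term divided by $M_t$. Put $Q^t=X/Y^t$. Since $Y_i^*>0$ whenever $X_i>0$, (9) shows that $Q^t$ is bounded and that $\sum_t\|Q^{t+1}-Q^t\|_\infty<\infty$.

Let $p$ range over the entries of the vector $u_k$ updated at step $t$. For $\beta=1$, the numbers $B_p/M_t$ form a probability vector, and $A_p=\rho_pB_p$. Hence

$$\lambda_t:=\langle Q^t,\pi^t\rangle=\sum_p\frac{B_p}{M_t}\rho_p=\frac{M_{t+1}}{M_t}=\frac{\|u_k^{t+1}\|_1}{\|u_k^t\|_1}.$$

By Cauchy–Schwarz,

$$\langle Q^t,\pi^{t+1}\rangle=\frac1{\lambda_t}\sum_p\frac{B_p}{M_t}\rho_p^2\ge\lambda_t .$$

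Therefore $\lambda_{t+1}\ge\lambda_t-\|Q^{t+1}-Q^t\|_\infty$. A bounded sequence whose decreases are summable has finite total variation. So $\lambda_t$ converges to some $\lambda$, and $\lambda\le1$ because $M_t\to0$.

If $\lambda<1$, every $u_k^t$ tends to zero geometrically.

If $\lambda=1$, then $\log\lambda_t$ also has finite total variation. During sweep $n$, the quantity $\log(\|u_k\|_1/\|u_l\|_1)$ changes by $\log\lambda_{nd+k-1}-\log\lambda_{nd+l-1}$. These changes are absolutely summable. All $d$ norms therefore stay within constant factors of one another, and each is $O(M_t^{1/d})$. ∎

*Proof of Theorem 1.* Apply Theorem 2 to CP with $d=2$ and $\beta\in\{1,2\}$, and apply Theorem 3(1) for (KL). It remains to treat the balanced iterates.

For a term with nonzero limit, balancing is a smooth operation near $(w_j^*,h_j^*)$. For a vanishing term, both balanced vectors have norm $\|w_j^nh_j^n\|_F^{1/2}=O(n^{-\delta/2})$. So the balanced iterates converge polynomially fast to a rescaling of $(W^*,H^*)$. Rescaling preserves the KKT conditions. ∎

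The same argument shows that balanced CP iterates converge to a KKT point for every $d$ and every $\beta\ge0$.

## 7. Unscaled Frobenius factors can diverge

*Proof of Theorem 3(2).* Let $d=N+2$, and index entries by $(i_1,i_2,z)\in\{0,1\}\times\{0,1\}\times\{0,1\}^N$. Write $e_k$ for the unit vectors and $\mathbf 1$ for the all-ones vector. Define

$$T(0)=\tfrac1{16},\qquad T(e_k)=\tfrac1{128},\qquad T(z)=1\ \text{ otherwise}.$$

Let $X(0,0,z)=T(z)$ and $X(1,1,\mathbf 1)=1$, with all other entries zero. This tensor has no zero slice.

Any two positive rank-one terms can be written as

$$Z_1=(1,\varepsilon_1)\otimes(1,\varepsilon_2)\otimes g,\qquad Z_2=M\,(x_1,1)\otimes(x_2,1)\otimes w,\qquad w=\bigotimes_{k=1}^N(1,y_k),$$

where $g$ is a positive rank-one array on $\{0,1\}^N$. Put $\tau=\prod_ky_k$, $\mu=Mx_1x_2$ and $R=M/\tau$.

We first fix $N$ large, and then choose $\eta>0$ small. We claim that a full sweep preserves the following conditions.

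- **(I)** $|\log g(z)|\le2/N$ for all $z$, and $|\log(g(e_k)/g(0))|\le N^{-2}$ for all $k$.
- **(II)** $e^{-7}\le2^NR\le e^7$.
- **(III)** For all $k$, each of the following is at most $\eta$:
$$x_1,\quad x_2,\quad y_k,\quad \frac{\tau}{y_kx_1x_2},\quad \frac{\varepsilon_1}{\tau x_1x_2},\quad \frac{\varepsilon_2}{\tau x_1x_2}.$$

They hold on a nonempty open set. Take $g\equiv1$ and $x_1=x_2=\eta/2$. Then take all $y_k$ equal and sufficiently small, $M=2^{-N}\tau$, and $\varepsilon_1,\varepsilon_2$ smaller still. All the inequalities are then strict.

**The multipliers.** Write $\approx$ for equality up to a factor $1+O_N(\eta)$. Suppose that (I) holds, that $R$ lies between positive constants depending on $N$, and that the quantities in (III) are $O_N(\eta)$. Then the ratios $M^2/\mu$, $M\tau/(\mu y_k)$, $\varepsilon_1/\mu$ and $\varepsilon_2/\mu$ are all $O_N(\eta)$.

The multiplier of a slice of $Z_j$ is $A/B$, where $A=\sum Z_jX$ and $B=\sum Z_j(Z_1+Z_2)$ are sums over the slice. For $Z_2$ we obtain:

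| Slice of $Z_2$ | $A\approx$ | $B\approx$ | Multiplier $\approx$ |
|---|---|---|---|
| $i_1=0$, or $i_2=0$, or $z_k=0$ | $\mu/16$ | $\mu g(0)$ | $1/(16g(0))$ |
| $z_k=1$ | $\mu y_k/128$ | $\mu y_kg(e_k)$ | $1/(128g(e_k))$ |
| $i_1=1$, or $i_2=1$ | $M\tau$ | $M^2$ | $1/R$ |

Indeed, on the slice $S=\{z_k=b\}$, with $b\in\{0,1\}$,

$$A=\mu\sum_SwT+bM\tau,\qquad B=M(x_1+\varepsilon_1)(x_2+\varepsilon_2)\sum_Swg+M^2(1+x_1^2)(1+x_2^2)\sum_Sw^2 .$$

On $i_1=0$ we have $A=\mu\langle w,T\rangle$ and

$$B=Mx_1(x_2+\varepsilon_2)\langle w,g\rangle+M^2x_1^2(1+x_2^2)\|w\|^2 .$$

On $i_1=1$ we have $A=M\tau$ and

$$B=M\varepsilon_1(x_2+\varepsilon_2)\langle w,g\rangle+M^2(1+x_2^2)\|w\|^2 .$$

The formulas for $i_2$ are symmetric.

For $Z_1$, the slice $i_1=1$ has $A=\varepsilon_1\varepsilon_2g(\mathbf 1)$ and $B\ge\varepsilon_1Mx_2g(0)$. Its multiplier is therefore $O_N(\eta)$, and the same holds for $i_2=1$.

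Every other slice of $Z_1$ has $A\approx\sum_SgT$ and $B\approx\sum_Sg^2$. Here $S$ is the whole cube for $i_1=0$ or $i_2=0$, and $S=\{z_k=b\}$ otherwise. Since $T$ differs from $1$ at only $N+1$ points, the update replaces $g$ on $S$ by

$$g\cdot\frac{\sum_Sg}{\sum_Sg^2}\cdot\big(1+O(N2^{-N})+O_N(\eta)\big).$$

The main term lies in $[e^{-1/N},e^{1/N}]$, because $\max g/\min g\le e^{1/N}$. It is unchanged when $g|_S$ is multiplied by a constant, so in an update of mode $z_k$ it does not depend on $z_k$. The ratios $g(e_l)/g(0)$ of the other modes are unchanged. Thus every step preserves (I).

The multipliers of $Z_2$ lie between positive constants depending only on $N$. By induction over the $N+2$ steps, the suppositions above remain valid throughout the sweep.

**One sweep.** The steps have the following effects.

1. The first step multiplies $x_1$ by $\approx R/(16g(0))$ and resets $R$ to $\approx1$.
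2. The second multiplies $x_2$ by $\approx1/(16g(0))$ and leaves $R\approx1$.
3. The step for $z_k$ multiplies $y_k$ by $\approx g(0)/(8g(e_k))$ and $R$ by $\approx g(e_k)/(2g(0)^2)$.

By (I), the values of $g$ contribute a total factor between $e^{-6}$ and $e^6$ to $R$. So (II) holds again at the end of the sweep.

The quantities $x_1,x_2,y_k$ all decrease. Up to absolute constant factors, the sweep multiplies $\tau$ by $8^{-N}$ and $x_1$ by $2^{-N}$, while $x_2$ and $y_k$ change by bounded factors. Thus $\tau/(y_kx_1x_2)$ is multiplied by $O(4^{-N})$. The last two quantities in (III) are multiplied by $O_N(\eta)$. So (III) is preserved, and the claim follows.

**Conclusion.** In every sweep, the entry with index $1$ in the first vector of the second term is multiplied by $\approx1/R$, where $1/R\ge e^{-7}2^N$. It therefore grows geometrically.

Meanwhile $\tau$, $M$, $\varepsilon_1$ and $\varepsilon_2$ tend to zero. Hence $Z_2\to0$ and $Y^*(1,1,\mathbf 1)=0$. All vectors of the second term are zero in $\theta^*$. Replacing each by a small positive multiple of $(0,1)$ changes only the entry $(1,1,\mathbf 1)$, and lowers the loss. So $\theta^*$ is not a local minimizer. ∎
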